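# Optimal Parallel Rigidity for a Monogamy-of-Entanglement Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the monogamy-of-entanglement game of Tomamichel, Fehr, Kaniewski, and Wehner, two isolated players try to predict a referee's measurement of a qubit in a random BB84 basis. Broadbent and Culf proved that if $n$ rounds are played in parallel, each won with probability within $\varepsilon$ of optimal, then the shared state is $O(n^3\sqrt\varepsilon)$-close to a convex combination of unentangled optimal states.

We show that a single pair of local isometries brings every round within $O(\sqrt\varepsilon)$ of this form, with no dependence on $n$. The same isometries bring any $k$ rounds within $O(\sqrt{k\varepsilon})$, and hence the whole state within $O(\sqrt{n\varepsilon})$. These bounds are optimal up to a constant factor. We also obtain them assuming only that all rounds are won simultaneously with at least $1-\varepsilon$ times the optimal probability, although that probability is exponentially small.

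## 1 Introduction

A monogamy-of-entanglement (MoE) game tests how well two separated players, Bob and Charlie, can both predict a measurement made by a referee, Alice. In the TFKW game [TFKW13], Alice measures a qubit supplied by the players in either the computational or the Hadamard basis, and announces the basis. The optimal winning probability is $w=\cos^2\frac\pi8$, and for $n$ parallel rounds it is $w^n$. It is attained by sending Alice one of four *Wiesner-Breidbart states* in each round.

Broadbent and Culf [BC21] showed that the game is *rigid*. Up to local isometries, an optimal state is a superposition of branches in which Alice holds Wiesner-Breidbart states and both players know which ones. We call such a state *ideal*. Their robust theorem for $n$ rounds is informative only when $\varepsilon=O(n^{-6})$. We determine the correct dependence on $n$.

**Main Theorem (informal).** *Suppose round $i$ is won with probability $w-\varepsilon_i$. There is one pair of local isometries after which, for every set $I$ of rounds, the state is within $O\big(\sqrt{\sum_{i\in I}\varepsilon_i}\big)$ of a state that is ideal on $I$. The constant is universal, and the bound is optimal up to this constant.*

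When every $\varepsilon_i\le\varepsilon$, the bounds compare as follows.

| | [BC21] | This paper |
|---|---|---|
| Whole state | $320\,000\,n^3\sqrt\varepsilon$ (large $n$) | $4300\sqrt{n\varepsilon}$ |
| Any $k$ rounds, under the same isometries | as above | $4300\sqrt{k\varepsilon}$ |
| Each observable | $230\,000\,n^2\sqrt\varepsilon$ | $3000\sqrt\varepsilon$ |

**Constant noise.** If the average round is won with probability $w-\varepsilon$, then in expectation all but an $O(\varepsilon)$ fraction of the rounds are simultaneously ideal. The theorem therefore tolerates a constant noise rate however large $n$ is. The tolerated rate is very small, and we have not optimised it.

**One question suffices.** We never use that the measurements for different rounds can be performed together. The theorem also holds if Alice announces one random position and one basis, and each player answers with one bit.

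**Winning every round.** The usual winning condition of the repeated game, that all rounds be won, is not covered by the rigidity theorem of [BC21]. We prove that winning it with probability $(1-\varepsilon)w^n$ forces $\varepsilon_i\le170\varepsilon$ for all $i$, so the main theorem applies to it too.

### 1.1 Summary of Techniques

The proof in [BC21] shows that Bob's observables nearly commute in pairs and then applies the Gowers-Hatami theorem. Powers of $n$ are lost when long products are reordered. We instead construct one measurement that reads the labels of all of Alice's states at once.

**Copying Alice's register.** The Petz recovery map lets Bob turn his marginal $\rho_B$ into $\rho_{AB}$, creating a fresh register like Alice's. The map preserves $\rho_B$, so he can repeat it. We show that it nearly preserves any label that Bob shares with Charlie. After $k$ repetitions, the $i$-th qubits of all $k$ copies carry the correct label except with probability $O(k^2\varepsilon_i)$, whatever happens in the other rounds.

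**Decoding by exclusion.** Bob measures the copies in a way that rules out wrong labels, and stops at position $i$ when one label remains. This never errs on ideal copies, and its stopping time has an exponential tail on every input. The error at position $i$ is thus of order $\sum_kk^2w^k\varepsilon_i=O(\varepsilon_i)$.

**Winning every round.** We analyse near-equality in the overlap bound of [TFKW13]. It shows that Bob's state, conditioned on winning, changes little between correlated questions. A Poincaré inequality extends this to independent questions, which lets us remove the conditioning.

### 1.2 Further Related Work

To our knowledge, the bounds of [BC21] have remained the best rigidity bounds for this game. Beigi and Tomamichel [BT26] and Escolà-Farràs and Speelman [ES26] recently found its sharp error threshold under repetition. Their results concern winning probabilities rather than the structure of strategies.

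Parallel self-tests of EPR pairs such as [Col17] lose powers of $n$. Natarajan and Vidick [NV17] avoid this with a test involving many-qubit parities. Pairwise checks do not generally suffice: the test of [CRSV18] can be passed with constant error using $O(\log n)$ EPR pairs. Arqand, Kundu, and Tan [AKT26] discuss why global trace-distance guarantees are unsuited to constant noise.

Several of our ingredients are known. The recovery map is due to Petz [Pet88], and Lemma A.1 is the argument of Barnum and Knill [BK02]. Li and Winter [LW18] iterate recovery maps to build extensions of a state. Exclusion measurements are studied in [BJOP14].

The closest analogue of our decoding theorem is due to Lin and de Wolf [LdW25], who show that one measurement recovers most bits of a quantum random access code. There, the encoded classical string is given in advance. Here, the labels are defined by measurements that need not commute, and a joint string has to be constructed.

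### 1.3 Outline

Sections 2 and 3 fix notation and describe the game. Section 4 proves the decoding theorem, and Section 5 derives rigidity from it. The main results are Theorems 5.2, 5.3, and 5.5. Appendix A contains three auxiliary inequalities.

## 2 Preliminaries

All Hilbert spaces are finite-dimensional. We omit identity factors, and we omit the ket on named vectors. Inverses are taken on the support, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. For $\theta\in\mathbb Z_2^n$, $|\theta|$ is the Hamming weight, and $1^i$ is the $i$-th unit string.

Throughout, $\psi\in A\otimes B\otimes C\otimes R$ is a unit vector, where $A=A_1\otimes\cdots\otimes A_n$ and $R$ is held by nobody. We write $\langle O\rangle=\langle\psi|O|\psi\rangle$. By Naimark's theorem, finitely many POVMs of a player can be made projective by enlarging that player's space. This changes neither $\psi$ nor any outcome statistics.

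The *disagreement* of POVMs $P$ on $B$ and $Q$ on $C$ with the same outcomes is $d(P,Q)=1-\sum_s\langle P_sQ_s\rangle$. For projective measurements, $2d(P,Q)=\sum_s\|(P_s-Q_s)\psi\|^2$. Dilation and the triangle inequality therefore give, for all POVMs,

$$\sqrt{d(P',Q')}\le\sqrt{d(P',Q)}+\sqrt{d(P,Q)}+\sqrt{d(P,Q')}.\tag{1}$$

The Wiesner-Breidbart states are $|\beta_s\rangle=X^{s_0}Z^{s_1}(\cos\frac\pi8|0\rangle+\sin\frac\pi8|1\rangle)$ for $s\in\mathbb Z_2^2$. Their projectors are

$$\beta_s=\frac12\Big(1+\frac{(-1)^{s_0}Z+(-1)^{s_1}X}{\sqrt2}\Big).\tag{2}$$

These are real matrices with $\sum_s\beta_s=2$. Distinct states have overlap at most $1/\sqrt2$, and $\langle\beta_{00}|\beta_{11}\rangle=0$.

## 3 The TFKW Game

We first define the two kinds of winning probability, and then recall the positivity identity for one round.

### 3.1 Definitions

In the $n$-round game, each $A_i$ is a qubit. Alice picks $\theta\in\mathbb Z_2^n$ uniformly and measures with $A^\theta_x=H^\theta|x\rangle\langle x|H^\theta$, where $H^\theta=\bigotimes_iH^{\theta_i}$ and $H$ is the Hadamard gate.

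A *strategy* consists of $\psi$ and projective measurements $\{B^\theta_x\}_x$ and $\{C^\theta_x\}_x$ for each $\theta$. As in [BC21], general strategies reduce to these by purification.

Write $B^\theta_{i,z}=\sum_{x:x_i=z}B^\theta_x$, and similarly for Alice and Charlie. The players' observables are $b_i^\theta=B^\theta_{i,0}-B^\theta_{i,1}$ and $c_i^\theta=C^\theta_{i,0}-C^\theta_{i,1}$.

**Definition 3.1.** The *winning probability* of a strategy is $\mathbb E_\theta\sum_x\langle A^\theta_xB^\theta_xC^\theta_x\rangle$. Its *$i$-th deficit* is $\varepsilon_i=w-\langle\Omega_i\rangle$, where
$$\Omega_i=\mathbb E_\theta\sum_zA^\theta_{i,z}B^\theta_{i,z}C^\theta_{i,z}.$$

**Definition 3.2.** A *strategy on qubit $i$* is a one-round strategy with state $\psi$ in which Alice measures $A_i$. It consists of binary projective measurements $B^j,C^j$ for $j\in\mathbb Z_2$, with observables $b_j,c_j$. Its *deficit* is $w$ minus its winning probability.

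Fixing all questions but the $i$-th in an $n$-round strategy gives a strategy on qubit $i$. The deficits of these $2^{n-1}$ strategies average to $\varepsilon_i$.

### 3.2 Sum-of-Squares Decomposition

For a strategy on qubit $i$, let $Z,X$ act on $A_i$ and set
$$T=\frac{Zb_0+Xc_1}{\sqrt2},\qquad T'=\frac{Zc_0+Xb_1}{\sqrt2},\qquad D_j=\frac{1-b_jc_j}2 .$$
Then $T$ and $T'$ are Hermitian unitaries, and each $D_j$ is a projector. The winning probability is the expectation of
$$\Omega=\tfrac18\big(2+\sqrt2(T+T')+b_0c_0+b_1c_1\big).$$
The decomposition of [BC21], written in terms of projectors, is

$$4(w-\Omega)=\sqrt2\,\frac{1-T}2+\sqrt2\,\frac{1-T'}2+D_0+D_1.\tag{3}$$

In particular, $0\le\Omega_i\le w$.

## 4 Simultaneous Decoding

This section shows that labels which can be read separately can be read together. Section 4.1 constructs copies of Alice's register, Section 4.2 describes how to measure them, and Section 4.3 combines the two.

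The argument is not specific to the game. Here $\{\beta_s\}_{s\in S}$ is any family of $m\ge2$ distinct rank-one projectors, acting on a space of which each $A_i$ is a copy.

**Definition 4.1.** Let $P$ and $Q$ be POVMs on $B$ and $C$ with outcomes in $S$. Their *labelling error* at position $i$ is
$$\eta_i(P,Q)=1-\sum_s\langle(\beta_s)_{A_i}P_sQ_s\rangle .$$

Note that $d(P,Q)\le\eta_i(P,Q)$. For a POVM $E$ with outcomes in $S^n$, let $E^i$ denote its $i$-th marginal.

**Theorem 4.2 (simultaneous decoding).** *There is a constant $\kappa$, depending only on $\{\beta_s\}$, with the following property. For every $n$ and $\psi$, there are POVMs $E$ on $B$ and $F$ on $C$, with outcomes in $S^n$, such that for all $i,P,Q$, with $\eta=\eta_i(P,Q)$,*
$$d(E^i,Q)\le\kappa\eta,\qquad d(P,F^i)\le\kappa\eta,\qquad\eta_i(E^i,F^i)\le(5\kappa+4\sqrt\kappa+2)\eta .$$
*For the Wiesner-Breidbart states, one may take $\kappa=44\,000$.*

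### 4.1 Copying Alice's Register

Let $\rho$ and $\sigma$ be the marginals of $\psi$ on $AB$ and $B$. Take an orthonormal basis $\{|e\rangle\}$ of $A$ and a copy $\bar A$ of $A$. Define
$$J=\sum_e\sqrt\rho\,\big(|e\rangle_A\otimes\sigma^{-1/2}\big)\otimes|e\rangle_{\bar A}\;:\;B\to A\otimes B\otimes\bar A .$$
This is a dilation of the Petz map. The operator $J^\dagger J$ is the projector onto the support of $\sigma$, and $\operatorname{Tr}_{\bar A}(J\sigma J^\dagger)=\rho$. The range of $J$ lies in $A\otimes\operatorname{supp}\sigma\otimes\bar A$.

Let $J^{(k)}$ denote $k$ successive applications of $J$ to $B$, each creating fresh registers. Then $\Psi_k=J^{(k)}\psi$ is a unit vector whose marginal on $B$ is $\sigma$. Below, $\beta_s^{\otimes k}$ acts on position $i$ of the $k$ fresh copies of $A$.

**Lemma 4.3.** *Let $\eta=\eta_i(P,Q)$ and $\alpha=2+\sqrt2$. For every $k\ge1$,*
$$\sum_s\langle\Psi_k|(1-\beta_s^{\otimes k})Q_s|\Psi_k\rangle\le(\alpha k+1)^2\eta .$$

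*Proof.* We may assume that $P$ and $Q$ are projective. Indeed, enlarging the spaces only extends $\rho$, $\sigma$, and $J$ by zero, and changes neither side of the inequality.

Put $G_s=(\beta_s)_{A_i}\otimes P_s$ and $\hat J=\sum_sG_sJP_s$. The $G_s$ are mutually orthogonal projectors, as are the $P_s$, so $\hat J$ is a contraction. Applying Lemma A.1 to $\rho$ and to $\sigma$ gives

$$\sum_s\operatorname{Tr}(G_s\sqrt\rho\,G_s\sqrt\rho)\ge1-2\eta,\qquad\sum_s\operatorname{Tr}(P_s\sqrt\sigma P_s\sqrt\sigma)\ge1-2\eta.\tag{4}$$

To compare $J$ with $\hat J$, write

$$(J-\hat J)\sqrt\sigma=\Big(J\sqrt\sigma-\sum_sG_sJ\sqrt\sigma P_s\Big)-\sum_sG_sJ[P_s,\sqrt\sigma].\tag{5}$$

The map $Y\mapsto\sum_eY(|e\rangle\otimes1_B)\otimes|e\rangle$ preserves the Hilbert-Schmidt norm. It sends $\sqrt\rho$ to $J\sqrt\sigma$, and $G_s\sqrt\rho P_s$ to $G_sJ\sqrt\sigma P_s$. Also, $Y\mapsto\sum_sG_sYP_s$ is an orthogonal projection for the Hilbert-Schmidt inner product. The first term of (5) therefore has squared norm
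$$\Big\|\sqrt\rho-\sum_sG_s\sqrt\rho P_s\Big\|_2^2=1-\sum_s\operatorname{Tr}(\sqrt\rho\,G_s\sqrt\rho P_s)\le2\eta,$$
by $P_s\ge G_s$ and (4).

The summands of the second term have orthogonal ranges, so its squared norm is at most
$$\sum_s\|[P_s,\sqrt\sigma]\|_2^2=2-2\sum_s\operatorname{Tr}(P_s\sqrt\sigma P_s\sqrt\sigma)\le4\eta .$$
Hence $\|(J-\hat J)\sqrt\sigma\|_2\le\alpha\sqrt\eta$.

Every $\Psi_l$ has marginal $\sigma$ on $B$, so $\|(J-\hat J)\Psi_l\|\le\alpha\sqrt\eta$. Telescoping gives
$$\|\Psi_k-\hat J^{(k)}\psi\|\le\sum_{l=1}^k\|\hat J^{(k-l)}(J-\hat J)\Psi_{l-1}\|\le\alpha k\sqrt\eta .$$

The projector $\Delta=\sum_sP_sQ_s$ satisfies $\|\psi-\Delta\psi\|\le\sqrt\eta$. Thus $\Psi_k$ is within $(\alpha k+1)\sqrt\eta$ of
$$\hat J^{(k)}\Delta\psi=\sum_sQ_s\hat J^{(k)}P_s\psi .$$
Since $\hat JP_s=G_s\hat JP_s$, induction shows that $\hat J^{(k)}P_s=\beta_s^{\otimes k}P_s\hat J^{(k)}P_s$. So $\hat J^{(k)}\Delta\psi$ lies in the range of the projector $\sum_s\beta_s^{\otimes k}Q_s$. The left side of the claimed inequality is the squared distance from $\Psi_k$ to this range. ∎

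### 4.2 Decoding by Exclusion

Choose a POVM containing an element $M_s$ for each $s\in S$, and possibly one further outcome, such that
$$M_s\beta_s=0,\qquad\lambda:=\max_{s\ne s'}\|1-M_s-M_{s'}\|<1 .$$
The choice $M_s=(1-\beta_s)/m$ always works, because $\|\beta_s+\beta_{s'}\|<2$.

For the Wiesner-Breidbart states we take $M_s=(1-\beta_s)/2$. These sum to $1$, and $1-M_s-M_{s'}=(\beta_s+\beta_{s'})/2$, so $\lambda=w$.

The *exclusion procedure* measures a sequence of systems with this POVM. It stops once $m-1$ distinct elements of $S$ have appeared, and outputs the remaining element.

**Lemma 4.4.** *On any input state, the probability of not having stopped after $k$ steps is at most $\binom m2\lambda^k$. The POVM element $L_{k,s}$ for stopping at step $k$ with an output other than $s$ satisfies*
$$L_{k,s}\le\tbinom m2\lambda^{k-1}(1-\beta_s^{\otimes k}).$$

*Proof.* If the procedure has not stopped, then some two elements of $S$ have not appeared. The POVM element of this event is therefore at most $\sum_{\{s,s'\}}(1-M_s-M_{s'})^{\otimes k}$. This proves the first claim, and also gives $\|L_{k,s}\|\le\binom m2\lambda^{k-1}$.

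If the output is not $s$, then $s$ has appeared. Hence $L_{k,s}\beta_s^{\otimes k}=0$, and the second claim follows. ∎

### 4.3 Proof of Theorem 4.2

Define a POVM $E_N$ on $B$ as follows. Bob applies $J^{(N)}$ and, for every $i$, runs the exclusion procedure on position $i$ of the $N$ copies, in order of creation. These $n$ procedures act on disjoint systems. A procedure that has not stopped returns a fixed label. On the kernel of $\sigma$, Bob returns a fixed string.

Fix $i,P,Q$. The joint state of $C$ and the first $k$ copies is the same in $\Psi_N$ as in $\Psi_k$. Lemmas 4.3 and 4.4 give
$$d(E_N^i,Q)\le\sum_{k=1}^N\sum_s\langle\Psi_k|L_{k,s}Q_s|\Psi_k\rangle+\tbinom m2\lambda^N\le\kappa\eta+\tbinom m2\lambda^N$$
for any $\kappa\ge\binom m2\sum_{k\ge1}\lambda^{k-1}(\alpha k+1)^2$. When $m=4$ and $\lambda=w$, this last expression equals
$$6\Big(\alpha^2\frac{1+w}{(1-w)^3}+\frac{2\alpha}{(1-w)^2}+\frac1{1-w}\Big)<44\,000 .$$

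The POVMs $E_N$ lie in a compact set and do not depend on $i,P,Q$. Any limit point $E$ satisfies $d(E^i,Q)\le\kappa\eta$ for all $i,P,Q$. Define $F$ in the same way for Charlie, so that $d(P,F^i)\le\kappa\eta$.

By (1), $d(E^i,F^i)\le(2\sqrt\kappa+1)^2\eta$. Splitting according to whether $E^i$ agrees with $Q$, we also have
$$\sum_s\langle(1-\beta_s)_{A_i}E^i_s\rangle\le d(E^i,Q)+\sum_s\langle(1-\beta_s)_{A_i}Q_s\rangle\le(\kappa+1)\eta .$$
The sum of these two bounds is an upper bound on $\eta_i(E^i,F^i)$. ∎

## 5 Rigidity of the TFKW Game

From now on, $S=\mathbb Z_2^2$ and the $\beta_s$ are given by (2). Section 5.1 turns a good one-round strategy into a labelling. Section 5.2 deduces parallel rigidity, and Section 5.3 shows that it is optimal. Sections 5.4 and 5.5 treat the other hypotheses.

### 5.1 A Single Round

**Lemma 5.1.** *Consider a strategy on qubit $i$ with deficit $\varepsilon$, and let $j\in\mathbb Z_2$. There are POVMs $P,Q$ with $\eta_i(P,Q)\le37\varepsilon$ such that the marginal of $Q$ on bit $j$ is $C^j$.*

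*Proof.* We take $j=1$. The case $j=0$ follows by exchanging the two questions and using $T'$. Put $p=\langle\frac{1-T}2\rangle$ and $d_l=\langle D_l\rangle$. By (3), $\sqrt2p+d_0+d_1\le4\varepsilon$.

Let Bob measure $B^0$ and then $B^1$, obtaining $s$. Let Charlie measure $C^1$ and then $C^0$, obtaining $s'$. Their POVMs are
$$P_s=B^0_{s_0}B^1_{s_1}B^0_{s_0},\qquad Q_{s'}=C^1_{s'_1}C^0_{s'_0}C^1_{s'_1}.$$
Suppose Alice tests her qubit with the projector $\beta_{(s_0,s'_1)}$. Then $\eta_i(P,Q)$ is the probability that her test fails or $s\ne s'$.

By (2), $\sum_{x,y}\beta_{(x,y)}B^0_xC^1_y=\frac{1+T}2$, so her test fails with probability $p$. Next,
$$\Pr[s_1\ne s_1']=\sum_x\|D_1B^0_x\psi\|^2=\tfrac12d_1+\tfrac12\|D_1b_0\psi\|^2 .$$
We have $b_0=Z(\sqrt2-Xc_1)-\sqrt2Z(1-T)$, and the first term commutes with $D_1$. Since $\|(1-T)\psi\|=2\sqrt p$,
$$\|D_1b_0\psi\|\le(1+\sqrt2)\sqrt{d_1}+2\sqrt{2p}.$$
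Using $(u+v)^2\le3u^2+\frac32v^2$, we get $\Pr[s_1\ne s_1']\le9.25d_1+6p$.

In the same way, the identity $c_1=X(\sqrt2-Zb_0)-\sqrt2X(1-T)$ gives $\Pr[s_0\ne s'_0]\le9.25d_0+6p$. Altogether,
$$\eta_i(P,Q)\le13p+9.25(d_0+d_1)\le9.25(\sqrt2p+d_0+d_1)\le37\varepsilon .\qquad∎$$

### 5.2 Rigidity under Parallel Repetition

Give each player a new register $\mathbb C^{S^n}$ holding a string $t=(t_1,\dots,t_n)$ of labels. Let $b'_{ij}$ and $c'_{ij}$ be the observable $\sum_t(-1)^{t_{ij}}|t\rangle\langle t|$ on Bob's and Charlie's new registers, where $t_{ij}$ is bit $j$ of $t_i$. All of these observables commute. Define
$$\Gamma_i=\sum_s(\beta_s)_{A_i}\otimes|s\rangle\langle s|\otimes|s\rangle\langle s|,$$
where the last two factors act on the players' $i$-th labels. The projectors $\Gamma_i$ act on disjoint systems.

**Theorem 5.2 (rigidity on every qubit).** *Let $K=3000$. For every $n$ and $\psi$, there are isometries $V:B\to B\otimes\mathbb C^{S^n}$ and $W:C\to C\otimes\mathbb C^{S^n}$ with the following property. For every $i$ and every strategy on qubit $i$ with deficit $\varepsilon$, the state $\psi'=(V\otimes W)\psi$ satisfies*
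$$\|(1-\Gamma_i)\psi'\|\le K\sqrt\varepsilon,$$
*and, for both values of $j$,*
$$\|(Vb_j-b'_{ij}V)\psi\|\le K\sqrt\varepsilon,\qquad\|(Wc_j-c'_{ij}W)\psi\|\le K\sqrt\varepsilon .$$

No relation between the strategies on different qubits is assumed. The theorem thus covers the variant in which Alice asks about only one position.

*Proof.* Take $E,F$ from Theorem 4.2, and set
$$V=\sum_t\sqrt{E_t}\otimes|t\rangle,\qquad W=\sum_t\sqrt{F_t}\otimes|t\rangle .$$
By Lemma 5.1, with $\kappa=44\,000$,
$$\|(1-\Gamma_i)\psi'\|^2=\eta_i(E^i,F^i)\le37(5\kappa+4\sqrt\kappa+2)\varepsilon\le K^2\varepsilon .$$

For the observables, use the POVM $Q$ from Lemma 5.1 whose bit $j$ is $C^j$. Bit $j$ of $E^i$ then disagrees with $C^j$ with probability at most $37\kappa\varepsilon$. Hence $\|(b'_{ij}-c_j)V\psi\|\le2\sqrt{37\kappa\varepsilon}$. By (3), $\|(b_j-c_j)\psi\|\le4\sqrt\varepsilon$. Therefore
$$\|(Vb_j-b'_{ij}V)\psi\|\le(4+2\sqrt{37\kappa})\sqrt\varepsilon\le K\sqrt\varepsilon .$$
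Charlie's bound follows by exchanging the players. ∎

Call a unit vector *ideal on $I\subseteq[n]$* if it has the form
$$\phi=\sum_{t\in S^I}\Big(\bigotimes_{i\in I}|\beta_{t_i}\rangle_{A_i}\Big)\otimes\phi_t,$$
where the $\phi_t$ have mutually orthogonal supports on Bob's space and also on Charlie's. For $I=[n]$, this is the form considered in [BC21].

**Theorem 5.3 (parallel rigidity).** *Consider an $n$-round strategy with deficits $\varepsilon_1,\dots,\varepsilon_n$, and let $V,W,\psi'$ be as in Theorem 5.2.*

1. *For every $i$, $\|(1-\Gamma_i)\psi'\|^2\le K^2\varepsilon_i$.*
2. *For every $i$, $\mathbb E_\theta\|(Vb_i^\theta-b'_{i\theta_i}V)\psi\|^2\le K^2\varepsilon_i$, and likewise for Charlie.*
3. *For every $I\subseteq[n]$, there is a state $\phi$, ideal on $I$, with*
$$\|\psi'-\phi\|\le K\sqrt{2\textstyle\sum_{i\in I}\varepsilon_i}$$
*and $b'_{ij}\phi_t=c'_{ij}\phi_t=(-1)^{t_{ij}}\phi_t$ for all $i\in I$ and both $j$.*

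*Proof.* Apply Theorem 5.2 to each of the $2^{n-1}$ strategies on qubit $i$ obtained by fixing the other questions. Squaring and averaging gives the first two claims.

For the third, let $\Gamma_I=\prod_{i\in I}\Gamma_i$. Every unit vector in its range has the required form. Let $\phi$ be such a vector closest to $\psi'$. The $\Gamma_i$ commute, so $1-\Gamma_I\le\sum_{i\in I}(1-\Gamma_i)$. Hence
$$\|\psi'-\phi\|^2=2-2\|\Gamma_I\psi'\|\le2\|(1-\Gamma_I)\psi'\|^2\le2K^2\sum_{i\in I}\varepsilon_i .\qquad∎$$

The bounds on the state use the game only through Lemma 5.1. Suppose that, in some other MoE game, deficit at most $\varepsilon$ implies a labelling error at most $f(\varepsilon)$ for a fixed finite family of pure states. The same proof then gives distance $O\big(\sqrt{\sum_{i\in I}f(\varepsilon_i)}\big)$ for its parallel repetition.

### 5.3 Optimality

**Proposition 5.4.** *For all $\varepsilon_1,\dots,\varepsilon_n\in[0,\frac1{2\sqrt2}]$, there is a strategy with these deficits such that, for all local isometries $V,W$, all $I$, and all $\phi$ ideal on $I$,*
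$$\|(V\otimes W)\psi-\phi\|\ge0.49\min\Big\{1,\sqrt{\textstyle\sum_{i\in I}\varepsilon_i}\Big\}.$$

*Proof.* Choose $\delta_i$ with $\cos2\delta_i=1-2\sqrt2\varepsilon_i$. The players always answer $0$, and they give Alice the product of the states
$$\xi_i=\cos\delta_i|\beta_{00}\rangle+\sqrt{-1}\,\sin\delta_i|\beta_{11}\rangle .$$
Round $i$ is won with probability $\frac12+\frac{\cos2\delta_i}{2\sqrt2}=w-\varepsilon_i$.

Let $\xi=\bigotimes_{i\in I}\xi_i$. Its trace distance from its complex conjugate $\bar\xi$ is
$$\sqrt{1-\prod_{i\in I}\cos^22\delta_i}\ \ge\ \sqrt{1-e^{-4\sqrt2\sum_{i\in I}\varepsilon_i}}\ \ge\ 0.98\min\Big\{1,\sqrt{\textstyle\sum_{i\in I}\varepsilon_i}\Big\}.$$
The marginal of $\phi$ on $A_I$ is a mixture of products of the $\beta_s$, so it is real. It is therefore equally far from $\xi$ and $\bar\xi$, and its trace distance from $\xi$ is at least half the quantity above. The trace distance between marginals is at most the Euclidean distance between the vectors. ∎

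### 5.4 Winning Every Round

**Theorem 5.5.** *If an $n$-round strategy has winning probability at least $(1-\varepsilon)w^n$, then $\varepsilon_i\le170\varepsilon$ for every $i$. Consequently, for every $I$, the state $\psi'$ is within $K\sqrt{340|I|\varepsilon}$ of a state ideal on $I$.*

In particular, every optimal strategy for the repeated game has an ideal state, up to local isometries. We do not know whether the factor $|I|$ is necessary under this hypothesis.

*Proof.* Define the projectors $\Pi_B^\theta=\sum_xA^\theta_xB^\theta_x$ and $\Pi_C^\theta=\sum_xA^\theta_xC^\theta_x$, and write $h=|\theta+\theta'|$. We use the overlap bound of [TFKW13],

$$\|\Pi_C^\theta\Pi_B^{\theta'}\|\le2^{-h/2}.\tag{6}$$

It holds because the product $\sum_{x,y}A^\theta_xA^{\theta'}_y\otimes B^{\theta'}_y\otimes C^\theta_x$ is block diagonal, and $\|A^\theta_xA^{\theta'}_y\|\le2^{-h/2}$.

Let $\nu(\theta,\theta')=(4w)^{-n}2^{-h/2}$. This is a symmetric probability distribution with uniform marginals, and it is a product over coordinates. In each coordinate, the two bits agree with probability $1/(2w)$ and have correlation $3-2\sqrt2$. Expectations not marked with $\nu$ are uniform.

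*Step 1: near-equality in the overlap bound.* Set
$$v_\theta=w^{-n/2}\Pi_B^\theta\Pi_C^\theta\psi,\qquad\chi=w^{-n/2}\,\mathbb E_\theta v_\theta,\qquad u_{\theta\theta'}=2^{h/2}\Pi_C^\theta v_{\theta'} .$$
Let $\mu=\mathbb E_\theta\|v_\theta\|^2$, so that $\mu\ge1-\varepsilon$. We have $\langle\psi|\chi\rangle=\mu$, and hence $\|\chi\|\ge\mu$.

By (6), $\|u_{\theta\theta'}\|\le\|v_{\theta'}\|$. By the definition of $\nu$, $\mathbb E_\nu\langle v_\theta|u_{\theta\theta'}\rangle=\|\chi\|^2$. It follows that
$$0\le\mathbb E_\nu\|v_\theta-u_{\theta\theta'}\|^2\le2(\mu-\|\chi\|^2).$$
Thus $\mu^2\le\|\chi\|^2\le\mu\le1$, and we obtain

$$\mu-\|\chi\|^2\le\varepsilon,\qquad\|\chi-\psi\|^2\le\varepsilon,\qquad\mathbb E_\nu\|v_\theta-u_{\theta\theta'}\|^2\le2\varepsilon.\tag{7}$$

*Step 2: changing the other questions.* Fix $i$. Let $\pi_B^\vartheta=\sum_zA^\vartheta_{i,z}B^\vartheta_{i,z}$, and define $\pi_C^\vartheta$ likewise. We claim that, for $\theta,\vartheta$ uniform subject to $\theta_i=\vartheta_i$,

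$$\mathbb E\|(1-\pi_B^\vartheta)v_\theta\|^2\le33\varepsilon.\tag{8}$$

Let $r_{\theta z}$ be the square root of the marginal of $A^\theta_{i,z}v_\theta$ on $B$. Suppose $\theta_i=\theta'_i$. The operator $L=2^{h/2}\Pi_C^\theta\Pi_C^{\theta'}$ acts trivially on $B$ and commutes with $A^\theta_{i,z}=A^{\theta'}_{i,z}$. It satisfies $Lv_{\theta'}=u_{\theta\theta'}$ and $L^\dagger v_\theta=u_{\theta'\theta}$. Applying Lemma A.2 for each $z$ and summing gives
$$\sum_z\|r_{\theta z}-r_{\theta'z}\|_2^2\le4\|v_\theta-u_{\theta\theta'}\|^2+4\|v_{\theta'}-u_{\theta'\theta}\|^2 .$$
By (7), the mean of the left side under $\nu$, conditioned on $\theta_i=\theta_i'$, is at most $32w\varepsilon$.

Now apply Lemma A.3 to $\theta\mapsto(r_{\theta0},r_{\theta1})$ on each of the two subcubes with $\theta_i$ fixed. For $\theta,\vartheta$ as in (8), this gives
$$\mathbb E\sum_z\|r_{\theta z}-r_{\vartheta z}\|_2^2\le\frac{32w\varepsilon}{2\sqrt2-2}\le33\varepsilon .$$
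Since $(1-B^\vartheta_{i,z})r_{\vartheta z}=0$,
$$\|(1-\pi_B^\vartheta)v_\theta\|^2=\sum_z\|(1-B^\vartheta_{i,z})r_{\theta z}\|_2^2\le\sum_z\|r_{\theta z}-r_{\vartheta z}\|_2^2 .$$
This proves (8).

*Step 3: summing over the other questions.* For $j\in\mathbb Z_2$, let $\chi_j=w^{-(n-1)/2}\,\mathbb E_{\theta:\theta_i=j}v_\theta$. Then $\chi_0+\chi_1=2\sqrt w\,\chi$.

By (6), $|\langle v_\theta|v_{\theta'}\rangle|\le2^{-h/2}(\|v_\theta\|^2+\|v_{\theta'}\|^2)/2$. For fixed $\theta$, the mean of $2^{-h/2}$ over $\theta'$ in the same subcube is $w^{n-1}$. Therefore

$$\mathbb E_j\|\chi_j\|^2\le\mu,\qquad\mathbb E_j\langle\chi_j|\chi\rangle=\sqrt w\,\|\chi\|^2.\tag{9}$$

When $\theta_i=\vartheta_i$, the projector $\Pi_C^\theta$ commutes with $\pi_B^\vartheta$ and fixes $v_\theta$. Expanding both vectors gives
$$\langle\chi_{\vartheta_i}|1-\pi_B^\vartheta|\chi\rangle=\sqrt w\;\mathbb E_\nu\big[\langle v_\theta|1-\pi_B^\vartheta|u_{\theta\theta'}\rangle\ \big|\ \theta_i=\vartheta_i\big].$$
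Write $u_{\theta\theta'}=v_\theta+(u_{\theta\theta'}-v_\theta)$ and average over $\vartheta$. By (7), (8), and Cauchy-Schwarz,

$$\mathbb E_\vartheta\operatorname{Re}\langle\chi_{\vartheta_i}|1-\pi_B^\vartheta|\chi\rangle\le\sqrt w\,(33+\sqrt{66})\varepsilon\le42\sqrt w\,\varepsilon.\tag{10}$$

By symmetry, the same bound holds for $\pi_C^\vartheta$.

*Step 4: bounding the deficit.* Define
$$g=\tfrac12\sum_{Y\in\{B,C\}}\mathbb E_\vartheta\|\pi_Y^\vartheta\chi\|^2,\qquad q=\tfrac12\sum_{Y\in\{B,C\}}\mathbb E_\vartheta\|\pi_Y^\vartheta\chi-\sqrt w\,\chi_{\vartheta_i}\|^2 .$$
The operator $\pi_B^\vartheta+\pi_C^{\vartheta+1^i}$ has the form $1+T/\sqrt2$ or $1+T'/\sqrt2$, so it is at most $2w$. Hence $g\le w\|\chi\|^2$.

Expanding $q$ and using (9) and (10) gives $q\le g-2w\|\chi\|^2+84w\varepsilon+w\mu$. By (7),
$$q+(w\|\chi\|^2-g)\le85w\varepsilon .$$

Commuting projectors satisfy $\pi\pi'=\frac12(\pi+\pi')-\frac12(\pi-\pi')^2$. Since $\Omega_i=\mathbb E_\vartheta\pi_B^\vartheta\pi_C^\vartheta$,
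$$\langle\chi|w-\Omega_i|\chi\rangle=w\|\chi\|^2-g+\tfrac12\mathbb E_\vartheta\|(\pi_B^\vartheta-\pi_C^\vartheta)\chi\|^2\le w\|\chi\|^2-g+2q\le170w\varepsilon .$$
Finally, $0\le w-\Omega_i\le w$ and $\|\chi-\psi\|\le\sqrt\varepsilon$, so
$$\varepsilon_i=\|(w-\Omega_i)^{1/2}\psi\|^2\le w(\sqrt{170}+1)^2\varepsilon\le170\varepsilon .$$
The statement about $\psi'$ follows from Theorem 5.3. ∎

### 5.5 Observed Statistics

Suppose Alice accepts when at least $(w-\delta)n$ rounds are won, where $0<\delta<w$. By Hoeffding's inequality, independent rounds with deficits at most $\delta/2$ pass with probability at least $1-e^{-n\delta^2/2}$. The next statement applies to all strategies.

**Corollary 5.6.** *If Alice accepts with probability at least $1-\gamma$, then*
$$\frac1n\sum_{i=1}^n\langle\psi'|1-\Gamma_i|\psi'\rangle\le K^2(\delta+\gamma).$$
*For a uniformly random set $I$ of $k$ rounds, the expected distance from $\psi'$ to the states ideal on $I$ is at most $K\sqrt{2k(\delta+\gamma)}$.*

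The left side is the expected fraction of non-ideal rounds when all the $\Gamma_i$ are measured together.

*Proof.* The expected fraction of rounds won is at least $(1-\gamma)(w-\delta)\ge w-\delta-\gamma$. Thus $\frac1n\sum_i\varepsilon_i\le\delta+\gamma$. Apply Theorem 5.3, together with Jensen's inequality for the second claim. ∎

A high acceptance probability is needed to bound the deficits. Players who use a shared coin to choose between playing optimally and disagreeing in every round are accepted with probability close to $\frac12$, yet have $\varepsilon_i=w/2$ for all $i$. This example also shows that the tail bound in the observed-statistics section of the arXiv version of [BC21] does not hold for arbitrarily correlated rounds. We do not use that bound, and we make no claim about the state conditioned on acceptance.

## Appendix A: Preliminary Lemmas

**Lemma A.1** (after [BK02]). *Let $\psi\in\mathcal H\otimes\mathcal H'$ be a unit vector with marginal $\tau$ on $\mathcal H$. Let $G_s$ be projectors on $\mathcal H$, and let $Q$ be a POVM on $\mathcal H'$. If $\sum_s\langle G_sQ_s\rangle\ge1-\eta\ge0$, then $\sum_s\operatorname{Tr}(G_s\sqrt\tau\,G_s\sqrt\tau)\ge1-2\eta$.*

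*Proof.* Write $\operatorname{Tr}_{\mathcal H'}(Q_s|\psi\rangle\langle\psi|)=\sqrt\tau\hat Q_s\sqrt\tau$, where $\hat Q_s\ge0$ and $\sum_s\hat Q_s\le1$. The form $(Y,Y')=\operatorname{Tr}(Y\sqrt\tau\,Y'\sqrt\tau)$ is positive semidefinite on Hermitian operators, and $\sum_s(\hat Q_s,\hat Q_s)\le\sum_s(\hat Q_s,1)\le1$. By Cauchy-Schwarz,
$$(1-\eta)^2\le\Big(\sum_s(G_s,\hat Q_s)\Big)^2\le\sum_s(G_s,G_s).\qquad∎$$

**Lemma A.2.** *Let $v,v'\in\mathcal H\otimes\mathcal H'$ be vectors with marginals $\tau,\tau'$ on $\mathcal H$, and let $L$ be any operator on $\mathcal H'$. Then*
$$\|\sqrt\tau-\sqrt{\tau'}\|_2^2\le4\|v-Lv'\|^2+4\|v'-L^\dagger v\|^2 .$$

*Proof.* Write $L=U|L|$ with $U$ unitary. Then
$$(1+|L|)(U^\dagger v-v')=U^\dagger(v-Lv')-(v'-L^\dagger v),$$
so $\|v-Uv'\|\le\|v-Lv'\|+\|v'-L^\dagger v\|$.

The Araki-Yamagami inequality [AY81] states that $\big\||Y|-|Y'|\big\|_2\le\sqrt2\|Y-Y'\|_2$ for all matrices $Y,Y'$ of the same shape. View $v$ and $Uv'$ as matrices with absolute values $\sqrt\tau$ and $\sqrt{\tau'}$. Then $\|\sqrt\tau-\sqrt{\tau'}\|_2^2\le2\|v-Uv'\|^2$, and the claim follows. ∎

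**Lemma A.3 (Poincaré inequality).** *Let $f$ map $\mathbb Z_2^l$ to a Hilbert space. Let $\theta,\vartheta$ be independent and uniform. Obtain $\theta'$ by flipping each bit of $\theta$ independently with probability $(1-\varrho)/2$, where $0\le\varrho<1$. Then*
$$(1-\varrho)\,\mathbb E\|f(\theta)-f(\vartheta)\|^2\le\mathbb E\|f(\theta)-f(\theta')\|^2 .$$

*Proof.* In the Fourier expansion of $f$, the two expectations are $2\sum_{y\ne0}\|\hat f(y)\|^2$ and $2\sum_{y\ne0}(1-\varrho^{|y|})\|\hat f(y)\|^2$. ∎

## References

- [AKT26] A. Arqand, S. Kundu, E. Y.-Z. Tan. Flexible rigidity: Compiling generic trusted-preparation protocols into sequential device-independent protocols. arXiv:2610.00444.
- [AY81] H. Araki, S. Yamagami. An inequality for Hilbert-Schmidt norm. *Commun. Math. Phys.* 81, 1981.
- [BC21] A. Broadbent, E. Culf. Rigidity for monogamy-of-entanglement games. arXiv:2111.08081; ITCS 2023.
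- [BJOP14] S. Bandyopadhyay, R. Jain, J. Oppenheim, C. Perry. Conclusive exclusion of quantum states. *Phys. Rev. A* 89, 2014.
- [BK02] H. Barnum, E. Knill. Reversing quantum dynamics with near-optimal quantum and classical fidelity. *J. Math. Phys.* 43, 2002.
- [BT26] S. Beigi, M. Tomamichel. Norm bounds on sums of positive operators with applications to monogamy games and quantum key distribution. arXiv:2611.05943.
- [Col17] A. Coladangelo. Parallel self-testing of (tilted) EPR pairs via copies of (tilted) CHSH. arXiv:1609.03687.
- [CRSV18] R. Chao, B. Reichardt, C. Sutherland, T. Vidick. Test for a large amount of entanglement, using few measurements. *Quantum* 2, 2018.
- [ES26] L. Escolà-Farràs, F. Speelman. Sharp error tolerance of the monogamy-of-entanglement game. arXiv:2611.09504.
- [LdW25] H.-H. Lin, R. de Wolf. Getting almost all the bits from a quantum random access code. arXiv:2506.01903.
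- [LW18] K. Li, A. Winter. Squashed entanglement, $k$-extendibility, quantum Markov chains, and recovery maps. *Found. Phys.* 48, 2018.
- [NV17] A. Natarajan, T. Vidick. A quantum linearity test for robustly verifying entanglement. STOC 2017.
- [Pet88] D. Petz. Sufficiency of channels over von Neumann algebras. *Quart. J. Math.* 39, 1988.
- [TFKW13] M. Tomamichel, S. Fehr, J. Kaniewski, S. Wehner. A monogamy-of-entanglement game with applications to device-independent quantum cryptography. *New J. Phys.* 15, 2013.
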